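# The lent particle formula characterizes the domain, for Poisson and Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouleau's lent particle formula computes the carré du champ of a Poisson functional already known to lie in the Dirichlet domain. We prove the converse: a finite outcome of the computation implies membership of the domain. For Poisson measures this holds over an arbitrary symmetric Dirichlet form. Our main result gives the formula and its converse for Gibbs point processes on $\mathbb R^d$, at any activity, for pair interactions with only one weak derivative.

## 1. Known results and new results

### 1.1 Background

Write $D_xF(\omega)=F(\omega+\delta_x)-F(\omega)$. Consider a Poisson measure over a local Dirichlet structure $(X,\nu,\mathbf d,\gamma)$. Bouleau's theorem [1], in the form developed by Bouleau and Denis [2], says that **if** $F\in\mathbb D$, then $DF\in\underline{\mathbb D}$ and
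$$\Gamma[F](\omega)=\sum_{x\in\omega}\gamma[DF(\omega-\delta_x)](x).\tag{1}$$
Here $\mathbb D$ is the closure of the space $\mathcal D_0$ of trigonometric functionals. The space $\underline{\mathbb D}$ is the closure of $\mathcal D_0\otimes\mathbf d$ for the sum of $(E\int\gamma[H]\,d\nu)^{1/2}$ and a weighted $L^1(P\otimes\nu)$ norm.

The converse is an infinite-dimensional "$H=W$" problem. The best related results I know are the following.

* **Poisson measures.** The upper form is a second quantization [2, 3, 4]. Over manifolds, Albeverio, Kondratiev and Röckner [4] use this to lift essential self-adjointness from the base.
* **Gibbs measures, construction.** Closability and integration by parts are known [5, 6]. These arguments essentially contain the direct half of the formula. A weak Sobolev space, a priori larger than $\mathbb D$, appears in [5].
* **Gibbs measures, uniqueness of the domain.** Tanemura [7] treats hard balls, and Choi, Park and Yoo [8] treat a class of smooth potentials. Kawamoto, Osada and Tanemura [9] identify the upper and lower approximating forms, assuming uniqueness for an infinite system of SDEs. That assumption is verified for potentials smooth off the origin, including some logarithmic ones.

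I had no access to the literature, so attributions and comparisons are from memory.

### 1.2 Poisson measures

Let $\nu$ be $\sigma$-finite with $L^2(\nu)$ separable. Let $(e,\mathbf d)$ be **any** symmetric Dirichlet form on $L^2(\nu)$, with generator $a$. Let $N$ be Poisson with intensity $\nu$, and put $\tilde N=N-\nu$.

Let $\mathcal D_0$ be the span of $\cos\tilde N(f)$ and $\sin\tilde N(f)$ for $f\in\mathcal D(a)\cap L^1$. On $\mathcal D_0$ put $\mathcal E[F]=E\,e[DF]$. In Bouleau's setting this is his form, by the chain rule and Mecke's formula.

An *extension* of $e$ is a quadratic form $\bar e:L^0(\nu)\to[0,\infty]$ that equals $e$ on $\mathbf d$, is lower semicontinuous for local convergence in measure, and does not increase under normal contractions. We consider the condition
$$\{u\in L^2(\nu):\bar e[u]<\infty\}=\mathbf d.\tag{2}$$
An extension satisfying (2) always exists: take $e$ on the extended Dirichlet space $\mathbf d_e$, and $+\infty$ elsewhere [10].

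**Theorem A.** *The form $(\mathcal E,\mathcal D_0)$ is closable. For every extension $\bar e$, its closure $(\mathcal E,\mathbb D)$ satisfies $\mathcal E[F]=E\,\bar e[DF]$. Moreover,*
$$\mathbb D=\{F\in L^2(P):E\,\bar e[DF]<\infty\}\tag{3}$$
*if and only if (2) holds. In particular, in Bouleau's setting, $F\in L^2(P)$ belongs to $\mathbb D$ if and only if $DF\in\underline{\mathbb D}$.*

### 1.3 Gibbs measures

Configurations $\omega$ are now locally finite subsets of $\mathbb R^d$. Write $\omega(f)=\sum_{x\in\omega}f(x)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $w=e^{-\phi}\ge0$ be even, bounded and Borel, with $1-w\in L^1$. For $z>0$ put
$$\lambda(x,\omega)=z\prod_{y\in\omega}w(x-y),$$
with value $0$ if $\sum_y|1-w(x-y)|=\infty$. Let $\mu$ be any probability measure satisfying the Georgii–Nguyen–Zessin equation and a Ruelle bound. That is, for some $\xi$, all $n$, and all $H,g\geq0$,
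$$E\sum_{x\in\omega}H(x,\omega\setminus x)=E\int H(x,\omega)\lambda(x,\omega)\,dx,\tag{G}$$
$$E\sum^{\ne}_{x_1,\dots,x_n\in\omega}g(x_1,\dots,x_n)\le\xi^n\int g.\tag{R}$$
If $w\le1$, then (R) follows from (G). It also holds for all tempered Gibbs measures of superstable, lower regular potentials, at every activity [11].

Our only regularity assumption is
$$\sqrt w\in H^1_{\rm loc},\qquad\int\langle x\rangle^p|\nabla\sqrt w|^2dx<\infty,\tag{W}$$
where either **(a)** $p>2d$, or **(b)** $p>d$ and $w\le1$.

Let $\mathcal C$ consist of the functions $\Phi(\omega(f_1),\dots,\omega(f_k))$ with $\Phi\in C_b^\infty$ and $f_i\in C_c^\infty$. On $\mathcal C$ put
$$\Gamma[F]=\sum_{x\in\omega}|\nabla_xF|^2,\qquad\mathcal E[F]=\tfrac12E\,\Gamma[F],$$
where $\nabla_x$ differentiates in the position of the particle $x$.

Since $\lambda$ may vanish, we use weighted weak derivatives. A *weight* is a function $0\le\sigma\in W^{1,1}_{\rm loc}(\mathbb R^n)$ with $\nabla\sigma=\beta\sigma$ and $\beta\in L^2_{\rm loc}(\sigma)$. A function $u\in L^2_{\rm loc}(\sigma)$ has *$\sigma$-gradient* $v\in L^2_{\rm loc}(\sigma)$ if
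$$\nabla(u\sigma)=(v+u\beta)\sigma\quad\text{in distributions}.\tag{4}$$
For $u\in C^1$ this is the usual gradient. We show below that $\lambda(\cdot,\omega)$ is almost surely a weight.

Let $\mathbb W$ be the set of $F\in L^2(\mu)$ that pass the following *lent particle test*. For a.e. $\omega$, the function $x\mapsto F(\omega\cup x)$ has a $\lambda(\cdot,\omega)$-gradient $v(x,\omega)$, jointly measurable, and
$$\|\nabla F\|^2:=E\int|v|^2\lambda\,dx<\infty.$$
For $x\in\omega$ put $\nabla_xF(\omega)=v(x,\omega\setminus x)$. By (G), $\|\nabla F\|^2=E\sum_{x\in\omega}|\nabla_xF|^2$.

**Theorem B (main result).** *Assume (G), (R) and (W). Then $(\mathcal E,\mathcal C)$ is closable, the domain $\mathbb D$ of its closure equals $\mathbb W$, and*
$$\Gamma[F](\omega)=\sum_{x\in\omega}|v(x,\omega\setminus x)|^2\qquad\text{for every }F\in\mathbb W.$$

Section 5 deduces that the weak Sobolev space defined by integration by parts also equals $\mathbb D$.

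**What is new.** Theorem A turns Bouleau's implication into an equivalence, and needs neither locality nor a carré du champ. Its proof builds on the known chaos structure.

The main advance is the inclusion $\mathbb W\subset\mathbb D$ in Theorem B, where that structure is unavailable. It needs no second derivative of the potential, no SDE uniqueness, no mixing, and no uniqueness or translation invariance of $\mu$. The local condition $\sqrt w\in H^1_{\rm loc}$ is that of the finite-dimensional theorem of Röckner and Zhang [12].

For example, the theorem covers $w=(1-g)^2$ for every even, compactly supported $g\in H^1$ with $0\le g\le1$. The force may then be unbounded near every point of its support, which is outside the scope of the results above. It also covers the Lennard-Jones potential in $\mathbb R^3$ (take $6<p<11$) and all repulsive Riesz potentials $|x|^{-r}$ with $r>d$. It does not cover hard balls or logarithmic gases.

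### 1.4 A standard principle

We repeatedly use the following property of a closed form $(\mathcal E,\mathbb D)$.

**(LS)** If $F_k\in\mathbb D$, $F_k\to F$ in $L^2$ and $\liminf\mathcal E[F_k]<\infty$, then $F\in\mathbb D$ and $\mathcal E[F]\le\liminf\mathcal E[F_k]$.

## 2. Proof of Theorem A

Let $I_n$ denote the multiple Poisson integral. We use the Last–Penrose formula [13]: every $F\in L^2(P)$ equals $\sum_nI_n(f_n)$, with $f_n=E[D^nF]/n!\in L^2(\nu^n)$.

**Step 1: closability.** Put $\bar{\mathcal E}[F]=E\,\bar e[DF]$ on $L^2(P)$. If $F_k\to F$ a.s., Mecke's formula gives $DF_k\to DF$, $P\otimes\nu$-a.e. By Fatou's lemma, $\bar{\mathcal E}$ is lower semicontinuous on $L^2(P)$, hence closed.

For Lipschitz $\tau$ we have $D\tau(F)=\tau(F+DF)-\tau(F)$, so
$$\bar e[D\tau(F)]\le\operatorname{Lip}(\tau)^2\,\bar e[DF].\tag{5}$$
Since $D\tilde N(f)=f$, the form $\bar{\mathcal E}$ is finite on $\mathcal D_0$, and it equals $\mathcal E$ there. This proves closability and the energy formula. Taking $F=\tilde N(u)$ in (3), and using the energy formula for the extension by $\mathbf d_e$, shows that (3) implies (2).

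From now on assume (2).

**Step 2: $I_n(f^{\otimes n})\in\mathbb D$ for $f\in\mathbf d$.** The space $\mathcal D(a)\cap L^1$ contains $(1-a)^{-1}(L^1\cap L^2)$, so it is dense in $\mathbf d$. By (5) and (LS), $\cos\tilde N(f)$ and $\sin\tilde N(f)$ lie in $\mathbb D$ for all $f\in\mathbf d$.

Let $f$ belong to the algebra $\mathbf d\cap L^1\cap L^\infty$, which is dense in $\mathbf d$. As $t\to0$, the elements $(t^{-1}\sin t\tilde N(f))^n$ of $\mathbb D$ converge to $\tilde N(f)^n$ in $L^2$. Their energies are at most
$$n^2\,E(|\tilde N(f)|+\|f\|_\infty)^{2n-2}\,e[f].$$
By (LS) and polarization, $\mathbb D$ contains all polynomials in such variables. In particular it contains $I_n(f^{\otimes n})$, which is a polynomial in $\tilde N(f),\dots,\tilde N(f^n)$. Its energy is $n\,n!\,\|f\|_2^{2n-2}e[f]$, so (LS) extends the conclusion to all $f\in\mathbf d$.

**Step 3: the converse.** Suppose $\bar{\mathcal E}[F]<\infty$. By (5) and (LS) we may assume $F$ bounded. Choose a finite measure $\nu'$ equivalent to $\nu$, and let
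$$\mathcal H=\{u\in L^2(\nu'):\bar e[u]<\infty\}$$
with its graph norm. This is a separable Hilbert space, being the domain of a closed form in a separable space. Its closed balls are closed in $L^2(\nu')$, so $DF$ is measurable as an $\mathcal H$-valued map. Thus $DF\in L^2(P;\mathcal H)$.

Choose an orthonormal basis $(Y_k)$ of $L^2(P)$ with each $Y_k$ in a single chaos. Put $u_k=E[Y_kDF]\in\mathcal H$. Parseval's identity gives $\sum_k\bar e[u_k]=\bar{\mathcal E}[F]$. The Last–Penrose formula, applied to the bounded variable $D_xF$, gives
$$\sum_{\deg Y_k=n-1}Y_ku_k(x)=nI_{n-1}(f_n(x,\cdot))=D_xI_n(f_n).$$
The right side lies in $L^2(P\otimes\nu)$. Hence $u_k\in\mathbf d$ by (2), and the series converges in $L^2(P;\mathbf d)$.

Choose an orthonormal basis of $L^2(\nu)$ adapted to the spectral subspaces of $-a$ for the intervals $[i,i+1)$. Let $P_j$ project onto its first $j$ vectors. Then $P_j$ has range in $\mathbf d$, and $e[P_ju]\le e[u]+\|u\|_2^2$.

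By Step 2 and polarization, $I_n(P_j^{\otimes n}f_n)\in\mathbb D$. Its image under $D$ is obtained from $DI_n(f_n)$ by applying $P_j$ in $x$ and an orthogonal projection in $\omega$. Its energy is therefore bounded in $j$, and (LS) gives $I_n(f_n)\in\mathbb D$.

The partial sums of the chaos expansion of $F$ have energy at most $\sum_k\bar e[u_k]$. So $F\in\mathbb D$ by (LS), proving (3).

Finally, in Bouleau's setting every $H\in\underline{\mathbb D}$ satisfies $E\,\bar e[H]<\infty$, by Fatou's lemma. Together with his theorem, this gives the last assertion. ∎

## 3. Theorem B: preliminaries and the direct half

The following finite-dimensional facts are known [12]. We include a proof.

**Lemma 1.** *Let $u$ have $\sigma$-gradient $v$.*

1. *If $\tau\in C_b^1(\mathbb R)$, then $\tau(u)$ has $\sigma$-gradient $\tau'(u)v$.*
2. *Suppose $\sigma\in L^1\cap L^\infty$, $\beta,v\in L^2(\sigma)$ and $|u|\le1$. Then there are $u_k\in C_c^\infty$ with $|u_k|\le1$ such that $u_k\to u$ and $\nabla u_k\to v$ in $L^2(\sigma)$.*

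*Proof.* On almost every line parallel to the $i$-th axis, $\sigma$ and $u\sigma$ have locally absolutely continuous versions. So $u$ is locally absolutely continuous on the part of the line where $\sigma>0$, with derivative $v_i$.

Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\epsilon=\chi(\sigma/\epsilon)$. Then
$$|\nabla\chi_\epsilon|\le C|\beta|1_{\{\epsilon\le\sigma\le2\epsilon\}}.$$
For (1), differentiate $\tau(u)\sigma\chi_\epsilon$ along lines, and let $\epsilon\to0$ by dominated convergence.

For (2), the function $u\chi_\epsilon$ and its gradient $v\chi_\epsilon+u\nabla\chi_\epsilon$ vanish where $\sigma<\epsilon$. Hence $u\chi_\epsilon\in H^1(\mathbb R^n)$. They converge to $u$ and $v$ in $L^2(\sigma)$. Since $\sigma$ is bounded, cutting off and mollifying $u\chi_\epsilon$ finishes the proof. ∎

Write $\nabla w=bw$, with $b$ finite, Borel, and zero on $\{w=0\}$. By (W) and Cauchy–Schwarz,
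$$Q:=\int\langle x\rangle^p|b|^2w\,dx<\infty,\qquad\int|b|w\,dx<\infty.$$
Define
$$\Lambda(x,\omega)=z\prod_{y\in\omega}(w(x-y)\vee1),\quad B(x,\omega)=\sum_{y\in\omega}b(x-y),\quad\bar B(x,\omega)=\sum_{y\in\omega}|b(x-y)|,$$
with $B=0$ where $\bar B=\infty$. For $x\in\omega$, write $B_x=B(x,\omega\setminus x)$, and similarly $\bar B_x$.

Expanding the product and using (R) gives, for $f,g\ge0$ and $n\ge0$,
$$E\sum^{\ne}_{\mathbf x\in\omega^n}g(\mathbf x)\prod_{y\in\omega\setminus\mathbf x}(1+f(y))\le\xi^ne^{\xi\int f}\int g.\tag{6}$$
In particular, for $f\in L^1\cap L^\infty$, all exponential moments of $\omega(f)$ are finite, with bounds depending on $f$ only through these two norms. Also, for every $r\geq1$ and every ball $O$,
$$\sup_xE\,\Lambda(x,\omega)^r<\infty,\qquad\sup_xE\big[2^{\omega(O)}\lambda(x,\omega)\bar B(x,\omega)^2\big]<\infty.\tag{7}$$
The first bound is (6) with $n=0$. For the second, expand the square and use (6) with $n=1,2$, together with $|b|^2w,\,|b|w\in L^1$.

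The finite partial products defining $\lambda$ are bounded by $\Lambda$. Their gradients are bounded by $\sum_y(|b|w)(x-y)\Lambda(x,\omega\setminus y)$. By (6), both bounds are a.s. locally integrable in $x$. Dominated convergence gives $\nabla\lambda=B\lambda$, and (7) shows that $\lambda(\cdot,\omega)$ is a.s. a weight.

By (G),
$$E\Big[\frac1{1+\omega(O)}\int_OF(\omega\cup x)^2\lambda(x,\omega)\,dx\Big]\le EF^2.\tag{8}$$
So the definition of $\mathbb W$ does not depend on the version of $F$.

Let $(F_k)$ be Cauchy in $\mathbb W$ for the norm $\|F\|_2+\|\nabla F\|$. By (8), along a subsequence and for a.e. $\omega$, the functions $F_k(\omega\cup\cdot)$ and their gradients converge in $L^2_{\rm loc}(\lambda(\cdot,\omega))$. Identity (4) passes to the limit, so $\mathbb W$ is complete.

Since $\mathcal C\subset\mathbb W$, the form is closable and $\mathbb D\subset\mathbb W$. The formula for $\Gamma$ extends from $\mathcal C$ to $\mathbb D$ by continuity.

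## 4. Theorem B: the converse

Let $F\in\mathbb W$. By Lemma 1(1) with $\tau(t)=k\tanh(t/k)$, (LS) and scaling, we may assume $|F|\le1$.

We reveal a finite random subset of the particles and estimate $F$ from it. Differentiating this estimate produces an error term caused by the interaction. We bound that term by the rate at which revealing more particles improves the estimate. The total improvement is finite, so the rate is small along a sequence.

This last idea is borrowed from the pinning lemmas of Montanari and of Raghavendra–Tan, and from Eldan's stochastic localization.

### 4.1 Revealing particles

In case (a), choose $\alpha\in(0,1)$ with $(1-\alpha)(p-d)>d$, and put $V(x)=\langle x\rangle^\alpha$. In case (b), put $V(x)=p\log\langle x\rangle$. In both cases $V\ge0$ is smooth, $e^{-V}\in L^1$, and $L:=\|\nabla V\|_\infty<\infty$.

For $s\ge1$ put
$$h=e^{s-V},\qquad q=q_s=\frac h{1+h},\qquad\text{so that}\quad|\nabla q|\le Lq(1-q).$$
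Given $\omega$, reveal each $x\in\omega$ independently with probability $q(x)$. Let $\eta$ be the revealed set, which is a.s. finite, and let $\zeta=\omega\setminus\eta$. The conditional probability of a given finite $\eta\subset\omega$ is
$$\pi(\zeta)\prod_{x\in\eta}q(x)=\pi(\omega)\prod_{x\in\eta}h(x),\qquad\pi(\omega):=\prod_{y\in\omega}(1-q(y)).\tag{9}$$

Fix a regular conditional law given $\eta$, and define
$$G(\eta)=E[F\mid\eta],\qquad\Delta_y=G(\eta\cup y)-G(\eta),\qquad\rho(y)=(1-q(y))\,E[\lambda(y,\omega)\mid\eta].$$
We take $|G|\le1$ everywhere, so $|\Delta_y|\le2$.

We need three identities, each valid whenever its sums are absolutely integrable. First,
$$E\sum_{y\in\zeta}q(y)\Psi(y,\eta,\omega)=E\sum_{y\in\eta}(1-q(y))\Psi(y,\eta\setminus y,\omega),\tag{10}$$
because both sides equal $E\sum_{y\in\omega}q(y)(1-q(y))\Psi(y,\eta\setminus y,\omega)$. Second, (G) gives
$$E\sum_{y\in\zeta}\Psi(y,\eta)=E\int\Psi(y,\eta)\rho(y)\,dy.\tag{11}$$
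Third,
$$E\sum_{y\in\zeta}\Psi(y,\eta)\big(F-G(\eta\cup y)\big)=0.\tag{12}$$
Indeed, by (10) the left side is $E[(F-G(\eta))\sum_{y\in\eta}\Psi(y,\eta\setminus y)/h(y)]$, and the inner sum is a function of $\eta$.

Put
$$M(s)=E(F-G(\eta))^2,\qquad m(s)=E\sum_{y\in\zeta}q(y)\Delta_y^2=E\int q(y)\Delta_y^2\rho(y)\,dy.$$

**Lemma 2.** *We have $M(s)\to0$ as $s\to\infty$, and there are $s_k\to\infty$ with $s_km(s_k)\to0$.*

*Proof.* Let $F'$ be bounded and depend only on the particles in a ball $O$. Using $F'(\eta)$ as an estimator of $F$ gives
$$M(s)^{1/2}\le\|F-F'\|_2+2\|F'\|_\infty\Big(\xi\int_O(1-q_s)\Big)^{1/2}.$$
Such $F'$ are dense in $L^2(\mu)$, so $M(s)\to0$.

For $s<t$, the set $\eta_s$ can be obtained by independently thinning $\eta_t$. So $M$ is nonincreasing, and hence differentiable a.e.

Fix a point $s>1$ of differentiability, and put $\tilde M(t)=E(F-G_s(\eta_t))^2$. Then $\tilde M\ge M$, with equality at $s$. By (9), the density of the law of $(\omega,\eta_t)$ with respect to that of $(\omega,\eta_s)$ is
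$$e^{(t-s)|\eta|}\,\pi_t(\omega)/\pi_s(\omega).$$
For $|t-s|\le1$, its $t$-derivative is dominated by $\exp(2|\eta|+2\omega(q_{s+1}))$. This is integrable by (6), since $E[e^{2|\eta|}\mid\omega]\le e^{(e^2-1)\omega(q)}$. At $t=s$ the derivative equals $\eta(1-q)-\zeta(q)$.

Thus $\tilde M$ is differentiable at $s$, and (10) gives
$$M'(s)=\tilde M'(s)=E\sum_{y\in\zeta}q(y)\Big[(F-G(\eta\cup y))^2-(F-G(\eta))^2\Big].$$
The bracket equals $-\Delta_y^2-2\Delta_y(F-G(\eta\cup y))$. By (12), $M'(s)=-m(s)$.

Since $-M'$ is integrable on $[1,\infty)$ and $1/s$ is not, the required sequence exists. ∎

### 4.2 Differentiating the estimator

Let $\sigma_n/n!$ be the symmetric density on $(\mathbb R^d)^n$ of the law of $\eta$ restricted to $\{|\eta|=n\}$.

**Lemma 3.** *For $n\geq1$, $\sigma_n$ is a bounded integrable weight whose logarithmic derivative lies in $L^2(\sigma_n)$. The function $G$ has a $\sigma_n$-gradient, whose component at $x\in\eta$ is*
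$$\nabla_xG=E[\nabla_xF\mid\eta]+T_x,\qquad T_x=\int b(x-y)\Delta_y\,\rho(y)\,dy.\tag{13}$$
*Moreover, $E\sum_{x\in\eta}|\nabla_xG|^2<\infty$.*

*Proof.* By (9) and iteration of (G), the law of $(\eta,\zeta)$ on $\{|\eta|=n\}$ is $k_n(\mathbf x,\zeta)\,d\mathbf x\,\mu(d\zeta)/n!$, where
$$k_n(\mathbf x,\zeta)=\pi(\zeta)\prod_{i=1}^nq(x_i)\,\lambda(x_i,\zeta\cup\{x_1,\dots,x_{i-1}\}).\tag{14}$$
This is symmetric in $\mathbf x$. We have $\sigma_n=\int k_n\,d\mu$, which is at most $\xi^n$ a.e. by (R), and
$$G\sigma_n=\int F(\zeta\cup\mathbf x)\,k_n(\mathbf x,\zeta)\,\mu(d\zeta).$$

Write $\mathbf x=(\mathbf x',x)$, so that $k_n=k_{n-1}(\mathbf x',\zeta)\,q(x)\,\lambda(x,\zeta\cup\mathbf x')$. By (14) for $n-1$, any $\mu$-a.s. property holds for $\zeta\cup\mathbf x'$ at almost every $(\mathbf x',\zeta)$ with $k_{n-1}>0$. So the definition of $\mathbb W$ gives, for a.e. $(\mathbf x',\zeta)$ and in distributions in $x$,
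$$\nabla_xk_n=\tilde B_xk_n,\qquad\nabla_x(Fk_n)=(\nabla_xF+F\tilde B_x)k_n,$$
where $\tilde B_x=B_x+\nabla\log q(x)$.

By (G), (7) and $q\in L^1$,
$$E\sum_{x\in\eta}\big(1+\bar B_x^2+|\nabla_xF|^2\big)<\infty.\tag{15}$$
We may therefore integrate the two identities in $\zeta$, by Fubini's theorem. This shows that $\sigma_n$ has logarithmic derivative $E[\tilde B_x\mid\eta]$, and that
$$\nabla_xG=E[\nabla_xF\mid\eta]+E[(F-G)\tilde B_x\mid\eta].$$
The square integrability claims follow from (15) and Jensen's inequality.

The terms of $\tilde B_x$ that depend only on $x$ and $\eta$ contribute nothing to the last conditional expectation. It therefore equals
$$E\Big[(F-G(\eta))\sum_{y\in\zeta}b(x-y)\,\Big|\,\eta\Big].$$
Apply (12) and then (11) with $\Psi(y,\eta)=\sum_{x\in\eta}\theta(x,\eta)\cdot b(x-y)$, for an arbitrary bounded $\theta$. This is permitted by (15), and gives
$$E\sum_{y\in\zeta}\Psi\,(F-G(\eta))=E\sum_{y\in\zeta}\Psi\,\Delta_y=E\sum_{x\in\eta}\theta(x,\eta)\cdot T_x.$$
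Hence the conditional expectation is $T_x$. ∎

### 4.3 Returning to the full configuration

For a bounded function $g$ of finite configurations, put $Sg(\omega)=E[g(\eta)\mid\omega]$. Let
$$c(s)=E\sum_{x\in\eta}q(x)|T_x|^2.$$

**Lemma 4.** *We have $SG\in\mathbb D$, and*
$$\|SG-F\|_2^2\le M(s),\qquad\|\nabla SG\|\le\|\nabla F\|+\sqrt{c(s)}+L\sqrt{m(s)}.$$

*Proof.* The first inequality is Jensen's.

Call $g$ *elementary* if it is a finite linear combination of functions $1_{\{|\eta|=n\}}\prod_{x\in\eta}f(x)$, with $n\ge0$ and $f\in C_c^\infty$. For one such function, (9) and Newton's identities give
$$Sg=e^{-\omega(\ell)}\,\mathcal P\big(\omega(hf),\dots,\omega((hf)^n)\big),\qquad\ell=\log(1+h),$$
where $\mathcal P$ is a polynomial. Both $\ell\ge0$ and $|\nabla\ell|$ are bounded and integrable.

Smoothly cutting off $\ell$ and the outer function gives elements of $\mathcal C$. By (6) and dominated convergence, they converge to $Sg$ in $L^2$ together with their gradients. So $Sg\in\mathbb D$, and its gradient is the classical one.

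For $x\notin\omega$,
$$Sg(\omega\cup x)=E\big[g(\eta)+q(x)D_xg(\eta)\mid\omega\big].$$
Its gradient in $x$ is $E[q(x)\nabla_xg(\eta\cup x)+\nabla q(x)D_xg(\eta)\mid\omega]$. Jensen's inequality, (G) and $|\nabla q|^2\le L^2q(1-q)$ now give
$$\|\nabla Sg\|\le\Big(E\sum_{x\in\eta}q(x)|\nabla_xg(\eta)|^2\Big)^{1/2}+L\Big(E\sum_{y\in\zeta}q(y)(D_yg(\eta))^2\Big)^{1/2}.\tag{16}$$

We extend (16) to $G$. By Lemma 3, Lemma 1(2) applies to $G$ on each $(\mathbb R^d)^n$. Every test function there is a uniform $C^1$ limit of sums of tensor products of test functions. Symmetrizing does not increase the error, and symmetrized tensor products are elementary by polarization.

Keeping the sectors $n\le k$ and approximating closely enough on each, we obtain elementary $g_k$ with $|g_k|\le2$ and
$$E(g_k-G)^2+E\sum_{x\in\eta}|\nabla_xg_k-\nabla_xG|^2\to0.$$
By (10) and dominated convergence,
$$E\sum_{y\in\zeta}q(y)\big(D_y(g_k-G)\big)^2\le2E\big[(g_k-G)^2(|\eta|+\omega(q))\big]\to0.$$
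Also $Sg_k\to SG$ in $L^2$. By (LS), $SG\in\mathbb D$ and (16) holds for $G$. Inserting (13) and using Jensen's inequality finishes the proof. ∎

### 4.4 The interaction term

**Lemma 5.** *There is a constant $C$ such that $c(s)\le C(1+s\,m(s))$ for all $s\ge1$.*

*Proof.* All constants below are independent of $s$. Put $J(x)=\langle x\rangle^{-p}$ and
$$A_x=\int\langle x-y\rangle^p|b(x-y)|^2\rho(y)\,dy.$$
Cauchy–Schwarz in (13) gives
$$c(s)\le E\sum_{x\in\eta}q(x)A_x\int J(x-y)\Delta_y^2\rho(y)\,dy.\tag{17}$$
From the definitions of $q$ and $\rho$,
$$\frac{q(x)}{q(y)}\le1\vee e^{V(y)-V(x)},\tag{18}$$
$$\rho(y)\le w(x-y)\,E[\Lambda(y,\omega\setminus x)\mid\eta]\qquad(x\in\eta).\tag{19}$$
For any random field $K\ge0$, splitting according to whether $K(y)\le s$ gives
$$E\int K(y)q(y)\Delta_y^2\rho(y)\,dy\le s\,m(s)+4\int q(y)\,E\big[K(y)\rho(y)1_{\{K(y)>s\}}\big]dy.\tag{20}$$

**Case (b).** Here $\Lambda=z$, so $\rho\le z$ and $A_x\le zQ$. Thus (17) is at most $zQ$ times the left side of (20), with
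$$K(y)=\eta(f_y),\qquad f_y(x)=J(x-y)\,q(x)/q(y).$$
By (18) and $\langle y\rangle\le\sqrt2\langle x\rangle\langle x-y\rangle$, we have $f_y\le C$.

Since $p>d$, we have $J*J\le CJ$. Also $\frac12(1\wedge e^sJ)\le q\le1\wedge e^sJ$. Hence $q*J\le Cq$, which says that $\int f_y\le C$.

By (6), $Ee^{2K(y)}\le C$, and so $E[K(y)1_{\{K(y)>s\}}]\le Ce^{-s}$. Since $\int q\le e^s\int J$, the last term of (20) is bounded.

**Case (a).** We first prove a moment bound. Let $\kappa\ge0$ be a deterministic kernel with $\int\kappa(x,y)w(x-y)\,dy\le\kappa_0$ for all $x$. Put $U_x=\int\kappa(x,y)\rho(y)\,dy$. For $f\ge0$ and $r\ge1$, we use (19), Jensen's inequality, (G) and (7) to get
$$\begin{aligned}E\sum_{x\in\eta}f(x)U_x^r&\le\kappa_0^{r-1}\iint f(x)\kappa(x,y)w(x-y)\,E[\lambda(x,\omega)\Lambda(y,\omega)^r]\,dy\,dx\\&\le C_r\kappa_0^r\int f.\end{aligned}\tag{21}$$
This applies to $U_x=A_x$, with $\kappa_0=Q$. We now split (17) into two parts.

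*Pairs with $V(y)>V(x)+1$.* By concavity of $t\mapsto t^\alpha$, these pairs satisfy $|x-y|\ge\langle x\rangle^{1-\alpha}$. Put
$$t(x)=\int_{|u|\ge\langle x\rangle^{1-\alpha}}J(u)\,du,\qquad A'_x=\frac1{t(x)}\int_{|x-y|\ge\langle x\rangle^{1-\alpha}}J(x-y)\rho(y)\,dy.$$
Then $t(x)\le C\langle x\rangle^{-(1-\alpha)(p-d)}$, which is integrable by the choice of $\alpha$. Bound (21) applies to $A'_x$ with $\kappa_0=\|w\|_\infty$. So these pairs contribute at most
$$4E\sum_{x\in\eta}t(x)A_xA'_x\le2E\sum_{x\in\eta}t(x)\big(A_x^2+(A'_x)^2\big)\le C.$$

*Pairs with $V(y)\le V(x)+1$.* By (18), $q(x)\le3q(y)$. So these pairs contribute at most three times the left side of (20), with
$$K(y)=\sum_{x\in\eta}J(x-y)A_x.$$
By Hölder's inequality, (6) and (21), for every $r\ge1$,
$$EK(y)^r\le\Big(E\,\omega(J(\cdot-y))^{2r-1}\Big)^{1/2}\Big(E\sum_{x\in\eta}J(x-y)A_x^{2r}\Big)^{1/2}\le C_r.$$
Also $E\rho(y)^2\le C$ by (7). Therefore
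$$E\big[K(y)\rho(y)1_{\{K(y)>s\}}\big]\le s^{-d/\alpha}E\big[K(y)^{1+d/\alpha}\rho(y)\big]\le Cs^{-d/\alpha}.$$
Finally, $q\le1_{\{V\le2s\}}+e^{-V/2}$, so $\int q\le Cs^{d/\alpha}$. The last term of (20) is again bounded. ∎

### 4.5 End of the proof

Take $s_k$ from Lemma 2, and let $F_k$ be the function $SG$ at $s=s_k$. By Lemma 4, $F_k\in\mathbb D$ and $F_k\to F$ in $L^2$. By Lemmas 4 and 5, $\sup_k\|\nabla F_k\|<\infty$. So $F\in\mathbb D$ by (LS). This proves $\mathbb W\subset\mathbb D$, and with it Theorem B. ∎

## 5. Weak and strong Sobolev spaces coincide

For $\Phi\in\mathcal C$ and $u\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, put
$$\operatorname{div}_\mu(\Phi u)=\sum_{x\in\omega}\big(\nabla_x\Phi\cdot u(x)+\Phi\operatorname{div}u(x)+\Phi\,B_x\cdot u(x)\big).$$
This lies in $L^2(\mu)$, by Cauchy–Schwarz, (G) and (7).

**Corollary.** *Assume (G), (R) and (W). A function $F\in L^2(\mu)$ lies in $\mathbb D$ if and only if there is a field $\Xi$ with $E\sum_{x\in\omega}|\Xi_x|^2<\infty$ such that*
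$$E[F\operatorname{div}_\mu(\Phi u)]=-E\Big[\Phi\sum_{x\in\omega}\Xi_x\cdot u(x)\Big]\quad\text{for all }\Phi,u.\tag{22}$$

*Proof.* For $F\in\mathcal C$, identity (22) with $\Xi=\nabla F$ follows from (G) and $\nabla\lambda=B\lambda$. It extends to $\mathbb D$ by continuity.

Conversely, assume (22). By linearity it holds for complex $\Phi$ and $u$. Apply it with $\Phi=e^{i\omega(f)}$, where $f\in C_c^\infty$, and with $e^{-if}u$ in place of $u$. By (G), it becomes $E[e^{i\omega(f)}Y_u]=0$, where
$$Y_u(\omega)=\int\Big(F(\omega\cup x)\big(\operatorname{div}u+B(x,\omega)\cdot u\big)+\Xi_x(\omega\cup x)\cdot u\Big)\lambda(x,\omega)\,dx.$$
The variable $Y_u$ is integrable, by (G) and (7). Since $f$ is arbitrary, $Y_u=0$ a.s.

Let $u$ range over a countable family that is $C^1$-dense among the test fields supported in each ball of integer radius. We obtain (4) for a.e. $\omega$, with $v(x,\omega)=\Xi_x(\omega\cup x)$. Hence $F\in\mathbb W=\mathbb D$. ∎
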